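\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumitem,hyperref}
\usepackage[T1]{fontenc}
\usepackage[margin=1.3in,centering]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\sub}{\operatorname{Sub}}
\newcommand{\fix}{\operatorname{Fix}}
\newcommand{\homeo}{\operatorname{Homeo}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\rist}{\operatorname{R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\gvol}{\widetilde{\operatorname{vol}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[A comparison theorem for micro-supported groups]{A comparison theorem for actions of micro-supported groups and applications to Rubin's embedding problem}
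\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a micro-supported action of a group $G$ on a Hausdorff space $X$ is smaller than every other faithful action of $G$: each point stabilizer of $X$ contains a limit of point stabilizers of any faithful $G$-set. Hence, if $G$ is finitely generated, no faithful action grows more slowly than the action on $X$. We also prove a structure theorem, up to limits of conjugates, for arbitrary subgroups of groups of homeomorphisms. It contains the commutator lemma for confined subgroups as a special case.

These results apply to Rubin's problem on the spatial realization of embeddings. Suppose that $G$ has a Rubin action on a compact space $X$ whose rigid stabilizers are not locally finite. Then every embedding of $G$ into a group of homeomorphisms of a compact space with graphs of germs of dimension at most $d$ gives rise to an equivariant map to the space of configurations of at most $d$ points of $X$. For $d=1$ this is a factor map onto $X$.
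\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group of homeomorphisms of a Hausdorff space $X$. The \textbf{rigid stabilizer} $\rist_G(U)$ of an open set $U$ consists of the elements of $G$ that are the identity outside $U$. The action is \textbf{micro-supported} if no non-empty open set has a trivial rigid stabilizer. Weakly branch groups, topological full groups of minimal Cantor actions, Thompson's groups and diffeomorphism groups of manifolds are all of this kind. Rubin proved that, under mild assumptions, the abstract group $G$ determines $X$. He also asked when an embedding of $G$ into the homeomorphism group of another space $Y$ forces $X$ to be, in some sense, a continuous image of $Y$ \cite[p.~493]{Rub}.

One approach to this question goes through the compact space $\sub(G)\subset\{0,1\}^G$ of subgroups of $G$. Write $\CC(H)$ for the closure of the conjugacy class of a subgroup $H$. One says that $H$ is \textbf{confined} if $\{1\}\notin\CC(H)$. A minimal non-empty closed invariant subset of $\sub(G)$ is a \textbf{uniformly recurrent subgroup}, or URS \cite{GW}. Extending \cite{LBMB18,MB}, Le Boudec and Matte Bon proved a commutator lemma for confined subgroups: each of them contains the derived subgroup $\rist_G(U)'$ for some non-empty open set $U$ \cite[Theorem 1.1]{LBMB}.

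That statement does not say where $U$ lies, and its use for comparing actions has required further structure. In \cite{LBMB} the description of URSs uses that the action on $X$ is profinite. The results there on growth and on embeddings concern finitely generated branch groups, and rely on the finite generation of derived rigid stabilizers. The results of \cite{MB} on these two problems concern topological full groups and their alternating subgroups.

Our first theorem compares $X$ with all faithful actions of $G$, with no further structure.

\begin{thm}[Comparison theorem]\label{t-comparison}
Let $G$ be a micro-supported group of homeomorphisms of a Hausdorff space $X$, and let $\Omega$ be a faithful $G$-set. Then for every $x\in X$, the stabilizer $G_x$ contains a limit of point stabilizers of $\Omega$. In particular, whenever $g_1x,\ldots,g_mx$ are pairwise distinct, there is $\omega\in\Omega$ such that $g_1\omega,\ldots,g_m\omega$ are pairwise distinct.
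\end{thm}

The second theorem concerns arbitrary subgroups. As in \cite{BMRT}, call the action \textbf{locally moving} if for every open set $U$ the group $\rist_G(U)$ has no fixed point in $U$. This holds for weakly branch groups. It also holds for \textbf{Rubin actions}: those where $X$ is locally compact without isolated points, and the closure of $\rist_G(U)x$ has non-empty interior for every open $U$ and every $x\in U$.

\begin{thm}\label{t-subgroups-intro}
Let $G$ be a locally moving group of homeomorphisms of a locally compact space $X$, and let $H$ be any subgroup of $G$. Let $Z(H)$ be the set of points that have no neighbourhood $V$ with $\rist_G(V)'\le H$. Then there is $K\in\CC(H)$ such that
\[\fix(K)=Z(K)=Z(H).\]
\end{thm}

So each point of $X$ either is fixed by $K$, or has a neighbourhood whose derived rigid stabilizer lies in both $H$ and $K$. Theorem \ref{t-subgroups} is a version for all groups of homeomorphisms. When $Z(H)=X$ the group $K$ is trivial, and this case is the commutator lemma of \cite{LBMB}.

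We now describe three groups of applications.

\subsection*{Growth of actions.}
Suppose that $G$ is finitely generated, and let $B(n)$ be the ball of radius $n$ for a finite symmetric generating set. The \textbf{growth} of a $G$-set $\Omega$ is
\[\vol_{G,\Omega}(n)=\sup_{\omega\in\Omega}|B(n)\omega|.\]
The problem of finding the slowest possible growth of a faithful action is studied in \cite{MB,LBMB,LBMBsolv}. Theorem \ref{t-comparison} solves it for every micro-supported group.

\begin{cor}\label{c-growth}
Let $G$ be a finitely generated micro-supported group of homeomorphisms of a Hausdorff space $X$. Then every faithful $G$-set $\Omega$ satisfies $\vol_{G,\Omega}(n)\ge\vol_{G,X}(n)$ for all $n$.
\end{cor}

For branch groups, and up to constants, this is \cite[Theorem 1.2]{LBMB}. The corollary covers all weakly branch groups. For instance the Schreier graph of the Basilica group on the $n$th level of the binary tree has diameter $O(2^{n/2})$ \cite{Bon}, so all faithful actions of this group have at least quadratic growth. Unlike the Grigorchuk group \cite{MB15}, it therefore lies in no topological full group of a $\Z$-action.

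\subsection*{URSs and minimal actions.}
If $G$ is micro-supported and $X$ is compact, then either the members of a given URS of $G$ share a non-trivial normal subgroup of $G$, or each of them fixes a point of $X$. Moreover every faithful minimal compact $G$-space that is not topologically free has an equivariant upper semi-continuous map to the non-empty proper closed subsets of $X$ (Corollary \ref{c-minimal}). For weakly branch groups both facts were proved in \cite[\S5]{LBMB}. Invariant random subgroups were treated by Zheng \cite{Zh}.

\subsection*{Spatial realization of embeddings.}
Let $\Gamma$ be a group acting on a compact space $Y$. We say that the action has \textbf{germ dimension} at most $d$ if no graph of germs of a finitely generated subgroup of $\Gamma$ receives an injective Lipschitz map from $\N^{d+1}$. This is a slight variant of the dimension used in \cite[\S6.3]{LBMB}. The condition holds if the graphs of germs have asymptotic dimension at most $d$, or growth $O(n^d)$. We write $X^{[d]}$ for the space of non-empty subsets of $X$ with at most $d$ points.

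\begin{thm}\label{t-embedding}
Let $G\le\homeo(X)$ have a Rubin action on a compact space $X$, and assume that $\rist_G(U)$ is not locally finite for any non-empty open set $U$. Let $Y$ be a compact space, let $\Gamma\le\homeo(Y)$ have germ dimension at most $d$, where $d\ge1$, and let $\rho\colon G\to\Gamma$ be an injective homomorphism.

Then there are a non-empty closed $\rho(G)$-invariant set $Y_0\subset Y$ and an equivariant upper semi-continuous map $q\colon Y_0\to X^{[d]}$ whose values cover $X$. If $d=1$, then $q\colon Y_0\to X$ is continuous and surjective.
\end{thm}

The group $G$ need not be finitely generated, and nothing is assumed about $\rho$. The case $d=1$ includes as targets the groups of strongly bounded type, among them bounded automata groups and topological full groups of minimal $\Z$-actions \cite[\S6.3]{LBMB}. It also includes Thompson's group $V$, whose graphs of germs have injective Lipschitz maps to a regular tree. The assumption on rigid stabilizers cannot be dropped (Remark \ref{r-locally-finite}).

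Theorem \ref{t-embedding} was proved for finitely generated branch groups in \cite[\S6.3]{LBMB}, following the work on full groups in \cite{MB}. Embeddings into $V$ of groups acting on the line are studied in \cite{HSZ}. Rubin's problem has also been approached in other ways: Chen and Mann \cite{CM} treat the full homeomorphism groups of manifolds, and Gundelach \cite{Gun} imposes conditions on the embedding.

Dimension can be replaced by a comparison of growth (Theorem \ref{t-growth-rigidity}). This gives a true factor map as soon as the graphs of germs of the target grow more slowly than $n\vol_{G,X}(n)$, whatever their dimension. The following consequences concern branch groups, and go beyond \cite{LBMB} in that setting too. They may be compared with the description of multi-ended Schreier graphs of branch groups in \cite{MNZ}.

\begin{cor}\label{c-branch}
Let $G\le\aut(T)$ be a finitely generated branch group.
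\begin{enumerate}[label=\roman*)]
\item Every faithful transitive $G$-set $\Omega$ either maps equivariantly onto an orbit in $\partial T$, or satisfies $\vol_{G,\Omega}\succeq(\vol_{G,\partial T})^2$.
\item If $G$ is a contracting self-similar group and $\rho\colon G\to G$ is an injective homomorphism, then there are a closed $\rho(G)$-invariant set $Y_0\subset\partial T$ and a continuous surjection $q\colon Y_0\to\partial T$ with $q(\rho(g)y)=gq(y)$.
\end{enumerate}
\end{cor}

Our results have two limits. They give no information on topologically free actions, so they do not settle Rubin's problem for arbitrary targets. And for weakly branch groups the description of URSs in \cite{LBMB} remains more precise than ours, since it includes continuity statements.

\subsection*{Organization.}
Section \ref{s-prelim} contains notation and elementary facts. In Section \ref{s-uniform} we prove a commutator lemma for abstract groups, in which the subgroup obtained is prescribed in advance. All later results rest on it. Section \ref{s-subgroups} contains the proof of Theorem \ref{t-subgroups-intro}, and Section \ref{s-comparison} that of Theorem \ref{t-comparison}. Embeddings and actions of slow growth are treated in Section \ref{s-small}.

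\section{Preliminaries}\label{s-prelim}

\subsection{Subgroups and graphs}
Compact and locally compact spaces are Hausdorff, and $[a,b]=aba^{-1}b^{-1}$. We write $f\preceq g$ if there is an integer $C$ with $f(n)\le Cg(Cn)$ for all $n\ge1$.

If $G$ acts on a space $Y$, the \textbf{germ stabilizer} $G_y^0$ consists of the elements that fix a neighbourhood of $y$ pointwise. The action is \textbf{topologically free} if all germ stabilizers are trivial. If $G$ has a finite symmetric generating set $S$, the \textbf{graph of germs} at $y$ is the Schreier graph of $G/G_y^0$, in which $gG_y^0$ is joined to $sgG_y^0$ for $s\in S$. The \textbf{germ growth} of the action is
\[\gvol_{G,Y}(n)=\sup_{y\in Y}\vol_{G,G/G_y^0}(n).\]
For $X$ compact, a map $q$ from $Y$ to the closed subsets of $X$ is \textbf{upper semi-continuous} if $\{(y,x):x\in q(y)\}$ is closed in $Y\times X$.

\begin{lem}\label{l-limits}
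Let $G$ be a group.
\begin{enumerate}[label=\roman*)]
\item If $G$ is finitely generated and $K\in\CC(H)$, then $\vol_{G,G/K}\le\vol_{G,G/H}$.
\item Let $Y$ be a compact $G$-space, and let $K$ be the limit of a net of subgroups $K_i\ge G^0_{y_i}$. Then $K\ge G_y^0$ for some $y\in Y$.
\end{enumerate}
\end{lem}

\begin{proof}
That finitely many given elements lie in distinct cosets of a subgroup is an open condition on the subgroup. Applied to the conjugates of $K$, this gives i). For ii), take a cluster point $y$ of $(y_i)$. An element of $G_y^0$ belongs to $G^0_{y_i}$ whenever $y_i$ is close to $y$, and hence belongs to $K$.
\end{proof}

\subsection{Rigid stabilizers}
Let $G$ be a group of homeomorphisms of a Hausdorff space $X$. From now on we write $\rist(U)$ for $\rist_G(U)$. Rigid stabilizers of disjoint sets commute, and $g\rist(U)g^{-1}=\rist(gU)$. We recall the classical commutator lemma; see \cite[\S3.2]{LBMB} for a proof.

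\begin{lem}\label{l-classical}
If a subgroup $N\le G$ is normalized by $\rist(V)$ and contains an element $\sigma$ with $\sigma V\cap V=\varnothing$, then $\rist(V)'\le N$.
\end{lem}

\begin{defin}
For a group $R$ and $n\ge1$, let $W_n(R)$ be the subgroup generated by the commutators $[a^n,b^n]$ with $a,b\in R$. It is normal in $R$, and $W_1(R)=R'$.
\end{defin}

It is well known that micro-supported groups satisfy no law, by an argument of Ab\'ert \cite{Ab}. We prove the special case that we need, together with a pointed version.

\begin{lem}\label{l-lawless}
Let $U$ be a non-empty open set and $n\ge1$.
\begin{enumerate}[label=\roman*)]
\item If the action is micro-supported, then $W_n(\rist(U))\ne\{1\}$.
\item If the action is locally moving, then every $x\in U$ has an infinite orbit under $W_n(\rist(U))$.
\end{enumerate}
\end{lem}

\begin{proof}
We begin with a way of lengthening orbits. Let $g\in\rist(U)$, and let $V\subset U$ be an open set such that $V,gV,\ldots,g^{m-1}V$ are pairwise disjoint. Suppose that $x\in V$ is fixed by $g^m$ and moved by some $h\in\rist(V)$. Then $(gh)^ix=g^ihx\ne x$ for $1\le i\le m$, so the orbit of $x$ under $gh$ has more than $m$ points.

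If the action is locally moving, such $V$ and $h$ exist whenever the $g$-orbit of $x\in U$ has exactly $m$ points. So the orbits of $x$ under single elements of $\rist(U)$ are not of bounded size.

If the action is micro-supported, the orbits of the elements of $\rist(U)$, taken over all points of $U$, are not of bounded size. Otherwise choose $g$ with an orbit in $U$ of the largest size $m$, and a set $V$ as above that meets this orbit. By maximality $g^m$ fixes $V$ pointwise. Any non-trivial $h\in\rist(V)$ then gives a longer orbit, a contradiction.

In both cases we can therefore choose $a\in\rist(U)$ and a non-empty open set $V\subset U$ with $a^nV\cap V=\varnothing$. In case ii) we can take $V$ to contain $x$. For $b\in\rist(V)$, the element $[a^n,b^n]$ coincides with $b^{-n}$ on $V$. Both statements follow by applying the preceding paragraphs to $\rist(V)$.
\end{proof}

\section{A uniform commutator lemma}\label{s-uniform}

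\begin{thm}\label{t-uniform}
Let $R$ and $H$ be subgroups of a group $G$, and let $P\subset G$ be a set of $r\ge1$ elements. Assume that:
\begin{enumerate}[label=\roman*)]
\item $R$ commutes with $\sigma^{-1}R\sigma$ for every $\sigma\in P$;
\item for every $\gamma\in R$ there is $\sigma\in P$ with $\gamma\sigma\gamma^{-1}\in H$.
\end{enumerate}
Then $W_n(R)\le H$, where $n=r!\,(r^3)!$.
\end{thm}

What matters is that $W_n(R)$ is normal in the whole of $R$ and does not depend on $H$. The products \eqref{e-t} below are those used in \cite{LBMB18,LBMB}. The arguments of \cite{LBMB} remove their second factor by taking commutators, which requires the supports to be in a special position and excludes involutions from $P$. We instead cancel that factor using a monochromatic rectangle.

\begin{proof}
For $\sigma\in P$ put $Y_\sigma=\{\gamma\in R:\gamma\sigma\gamma^{-1}\in H\}$. These sets cover $R$. For $\gamma,\delta\in Y_\sigma$, the group $H$ contains
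\begin{equation}\label{e-t}
t(\delta,\gamma)=(\delta\sigma\delta^{-1})^{-1}(\gamma\sigma\gamma^{-1})=(\delta\gamma^{-1})\cdot(\sigma^{-1}\delta^{-1}\gamma\sigma),
\end{equation}
where the second equality follows from i).

Let $L$ be the normalizer of $H\cap R$ in $R$. In the last expression of \eqref{e-t}, the first factor lies in $R$ and the second centralizes $R$. So $t(\delta,\gamma)$ normalizes both $R$ and $H$, and acts on $R$ by conjugation as $\delta\gamma^{-1}$ does. It follows that $\delta\gamma^{-1}\in L$. Each $Y_\sigma$ is thus contained in a single coset of $L$, and $L$ has index at most $r$ in $R$. In particular $L$ contains the $r!$-th power of every element of $R$.

Now let $a,b\in L$. Colour each pair $(i,j)$ with $0\le i\le r$ and $0\le j\le r^3$ by an element $\sigma\in P$ such that $a^ib^j\in Y_\sigma$. For each $j$ there are $i<i'$ such that $(i,j)$ and $(i',j)$ have the same colour $\sigma$. The triple $(i,i',\sigma)$ takes at most $r\binom{r+1}{2}\le r^3$ values, so two indices $j<j'$ give the same triple. Put $d=i'-i$ and $e=j'-j$. By \eqref{e-t}, the group $H$ contains
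\begin{align*}
t(a^{i}b^{j'},a^{i}b^{j})&=a^{i}b^ea^{-i}\cdot\sigma^{-1}b^{-e}\sigma,\\
t(a^{i'}b^{j'},a^{i'}b^{j})&=a^{i'}b^ea^{-i'}\cdot\sigma^{-1}b^{-e}\sigma.
\end{align*}
Multiplying the second element by the inverse of the first, we obtain
\[a^i[a^d,b^e]a^{-i}\in H\cap R.\]
Hence $a^d$ and $b^e$ commute in $L/(H\cap R)$. Since $1\le d,e\le r^3$, so do $a^{(r^3)!}$ and $b^{(r^3)!}$. Applying this to the $r!$-th powers of two arbitrary elements of $R$ proves the theorem.
\end{proof}

\begin{cor}\label{c-abstract}
Let $R\le G$ satisfy $W_n(R)\ne\{1\}$ for all $n$, and let $P\subset G$ be a finite set such that $R$ commutes with $\sigma^{-1}R\sigma$ for all $\sigma\in P$. Then every faithful $G$-set contains a point that is moved by all elements of $P$.
\end{cor}

\begin{proof}
Suppose that every point is fixed by some element of $P$. For any point $\omega$ and any $\gamma\in R$, some $\sigma\in P$ fixes $\gamma^{-1}\omega$, that is, $\gamma\sigma\gamma^{-1}\in G_\omega$. Theorem \ref{t-uniform} gives $W_n(R)\le G_\omega$, with $n$ independent of $\omega$. So the action is not faithful.
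\end{proof}

\section{Subgroups of groups of homeomorphisms}\label{s-subgroups}

In this section $G$ is any group of homeomorphisms of a Hausdorff space $X$.

\begin{defin}\label{d-Z}
For $H\le G$, let $Z(H)$ be the complement in $X$ of the union of the open sets $U$ such that $W_n(\rist(U))\le H$ for some $n\ge1$.
\end{defin}

The set $Z(H)$ is closed, and $Z(gHg^{-1})=gZ(H)$. In particular it is $H$-invariant. For an open set $U$, the intersection $Z(H)\cap U$ depends only on $H\cap\rist(U)$. The next lemma shows that the definition agrees with the one in Theorem \ref{t-subgroups-intro}.

\begin{lem}\label{l-Z}
Assume that the action is locally moving. Then $x\notin Z(H)$ if and only if $\rist(V)'\le H$ for some neighbourhood $V$ of $x$. Moreover every point with a finite $H$-orbit belongs to $Z(H)$.
\end{lem}

\begin{proof}
If $\rist(V)'=W_1(\rist(V))$ lies in $H$, then $V$ misses $Z(H)$. Conversely suppose that $x\in U$ and that $N=W_n(\rist(U))$ lies in $H$. By Lemma \ref{l-lawless} the $N$-orbit of $x$ is infinite, and so is its $H$-orbit. Some element of $N$ therefore sends a neighbourhood $V\subset U$ of $x$ off itself, and Lemma \ref{l-classical} gives $\rist(V)'\le N$.
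\end{proof}

\begin{lem}\label{l-one-point}
Let $z\in Z(H)$ and let $U$ be an open neighbourhood of $z$. Then some limit of $\rist(U)$-conjugates of $H$ fixes $z$.
\end{lem}

\begin{proof}
Otherwise the open sets $\{K:\sigma\in K\}$, for $\sigma\notin G_z$, cover the closure of the set of $\rist(U)$-conjugates of $H$. By compactness there is a finite set $P\subset G\setminus G_z$ that meets each of these conjugates. Choose an open neighbourhood $V\subset U$ of $z$ with $\sigma V\cap V=\varnothing$ for all $\sigma\in P$. Theorem \ref{t-uniform} applies to $R=\rist(V)$ and gives $W_n(\rist(V))\le H$. This contradicts $z\in Z(H)$.
\end{proof}

\begin{thm}\label{t-subgroups}
For every subgroup $H\le G$ there is $K\in\CC(H)$ such that:
\begin{enumerate}[label=\roman*)]
\item $K$ fixes $Z(H)$ pointwise;
\item $K\cap\rist(V)=H\cap\rist(V)$ for every open set $V$ whose closure misses $Z(H)$.
\end{enumerate}
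\end{thm}

\begin{proof}
Each point in i) and each set $V$ in ii) imposes a closed condition on $K$. By compactness it is enough to treat finitely many distinct points $z_1,\ldots,z_k\in Z(H)$ and finitely many sets $V$. Choose pairwise disjoint open neighbourhoods $U_i$ of the $z_i$ that miss all these sets $V$.

Suppose that $H'$ is a limit of $\rist(U_i)$-conjugates of a subgroup $H''$. Then $H'$ and $H''$ have the same intersection with $\rist(O)$ for every open set $O$ disjoint from $U_i$, because $\rist(U_i)$ centralizes $\rist(O)$. Moreover $H'$ fixes every point outside $U_i$ that $H''$ fixes.

Put $H_0=H$. We construct $H_i$ inductively as a limit of $\rist(U_i)$-conjugates of $H_{i-1}$. By the previous paragraph $H_{i-1}\cap\rist(U_i)=H\cap\rist(U_i)$, so $z_i\in Z(H_{i-1})$. By Lemma \ref{l-one-point} we can choose $H_i$ so that it fixes $z_i$, and it still fixes $z_1,\ldots,z_{i-1}$. The subgroup $H_k\in\CC(H)$ satisfies all the chosen conditions.
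\end{proof}

\begin{proof}[Proof of Theorem \ref{t-subgroups-intro}]
Take $K$ as in Theorem \ref{t-subgroups}. By i) and Lemma \ref{l-Z} we have $Z(H)\subset\fix(K)\subset Z(K)$. A point outside $Z(H)$ has a neighbourhood $V$ with $\rist(V)'\le H$, and by local compactness we may assume that the closure of $V$ misses $Z(H)$. By ii) this point lies outside $Z(K)$.
\end{proof}

\begin{remark}
Let us recover \cite[Theorem 1.1]{LBMB}. We may assume that the action is micro-supported, as the statement is trivial otherwise. If $H$ is confined, then the group $K$ of Theorem \ref{t-subgroups} is non-trivial, so $Z(H)\ne X$. Hence $H$ contains some $W_n(\rist(U))$ with $U$ non-empty. By Lemmas \ref{l-lawless} and \ref{l-classical}, it contains $\rist(V)'$ for some non-empty open set $V$.
\end{remark}

\section{Faithful actions I: the comparison theorem}\label{s-comparison}

\begin{proof}[Proof of Theorem \ref{t-comparison}]
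Let $P\subset G\setminus G_x$ be finite, and choose an open neighbourhood $U$ of $x$ with $\sigma U\cap U=\varnothing$ for all $\sigma\in P$. By Lemma \ref{l-lawless}, Corollary \ref{c-abstract} applies to $R=\rist(U)$. It gives $\omega_P\in\Omega$ whose stabilizer misses $P$. As $P$ increases, any cluster point of the net $(G_{\omega_P})$ is contained in $G_x$. For the last assertion take $P=\{g_j^{-1}g_i:i\ne j\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-growth}]
For $m=\vol_{G,X}(n)$, there are $x\in X$ and $g_1,\ldots,g_m\in B(n)$ such that the points $g_ix$ are distinct. Theorem \ref{t-comparison} gives $\omega$ with $|B(n)\omega|\ge m$.
\end{proof}

Combining Theorem \ref{t-comparison} with Lemma \ref{l-limits} ii), we obtain its topological form.

\begin{cor}\label{c-compact}
Let $G\le\homeo(X)$ be micro-supported, and let $Y$ be a faithful compact $G$-space. For every $x\in X$ there is $y\in Y$ with $G_y^0\le G_x$.
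\end{cor}

\begin{cor}\label{c-minimal}
Let $G$ be a micro-supported group of homeomorphisms of a compact space $X$.
\begin{enumerate}[label=\roman*)]
\item If $\HH$ is a URS of $G$, then either the normal subgroup $\bigcap_{H\in\HH}H$ is non-trivial, or every $H\in\HH$ fixes a point of $X$.
\item If $Y$ is a faithful minimal compact $G$-space that is not topologically free, then $y\mapsto\fix(G_y^0)$ is an equivariant upper semi-continuous map from $Y$ to the non-empty proper closed subsets of $X$.
\end{enumerate}
\end{cor}

\begin{proof}
i) If the intersection is trivial, then $G$ acts faithfully on $\bigsqcup_{H\in\HH}G/H$. By Theorem \ref{t-comparison} some member of $\HH$ has a fixed point. The set of pairs $(H,x)$ with $H\le G_x$ is closed and $X$ is compact, so the subgroups having a fixed point form a closed invariant set. By minimality this set contains $\HH$.

ii) Likewise the set of pairs $(y,x)$ with $G_y^0\le G_x$ is closed and invariant. It is non-empty by Corollary \ref{c-compact}, so it projects onto $Y$. The set of $y$ with $G_y^0\ne\{1\}$ is open, invariant and non-empty, so it is equal to $Y$. Hence $\fix(G_y^0)\ne X$ for all $y$.
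\end{proof}

\section{Faithful actions II: rigidity of actions with small graphs}\label{s-small}

In this section we show that each point of $Z(H)$ contributes an independent direction to the Schreier graph of $H$. A bound on dimension or on growth then forces $Z(H)$ to be finite. Products of paths in commuting rigid stabilizers are used for the same purpose in \cite[\S6.3]{LBMB}.

\subsection{Mobile actions}

\begin{defin}
The action of $G\le\homeo(X)$ is \textbf{mobile} if for every open set $U$ and every $x\in U$ there is a finitely generated subgroup of $\rist(U)$ whose orbits in $\rist(U)x$ are not of bounded size.
\end{defin}

A mobile action is locally moving.

\begin{lem}\label{l-mobile}
A Rubin action such that $\rist(U)$ is not locally finite for any non-empty open set $U$ is mobile. The boundary action of a finitely generated branch group is of this kind.
\end{lem}

\begin{proof}
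Let $x\in U$. Choose a non-empty open set $O\subset U$ contained in the closure of $\rist(U)x$, and an infinite finitely generated subgroup $Q\le\rist(O)$. The group $Q$ has finitely many subgroups of each finite index. So if its orbits in $\rist(U)x$ had bounded size, a finite index subgroup of $Q$ would fix $\rist(U)x$ pointwise. That subgroup would fix $O$ pointwise and hence be trivial, a contradiction.

Let $G\le\aut(T)$ be a finitely generated branch group. For a vertex $v$, write $\rist(v)$ for the rigid stabilizer of the cylinder $\partial T_v$. The product of the groups $\rist(v)$ over a level has finite index in $G$. So each $\rist(v)$ is finitely generated, and it is infinite by Lemma \ref{l-lawless}. Orbit closures of a finite index subgroup in a minimal compact $G$-space are open \cite[\S2.4]{LBMB}. Hence so are the orbit closures of $\rist(v)$ in $\partial T_v$.
\end{proof}

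\subsection{Actions of finite germ dimension}

\begin{prop}\label{p-grid}
Assume that the action of $G$ on $X$ is mobile, and that $Z(H)$ has at least $k$ points. Then there are $K\in\CC(H)$, a finitely generated subgroup $Q\le G$ and a Lipschitz map $\iota$ from $\N^k$ to the Cayley graph of $Q$ such that the cosets $\iota(m)K$, $m\in\N^k$, are pairwise distinct.
\end{prop}

\begin{proof}
Take distinct points $z_1,\ldots,z_k\in Z(H)$ with pairwise disjoint open neighbourhoods $U_i$. By Theorem \ref{t-subgroups}, some $K_0\in\CC(H)$ fixes all the $z_i$. Let $Q_i\le\rist(U_i)$ be given by mobility at $z_i$, let $S_i$ be a finite symmetric generating set of $Q_i$, and put $Q=Q_1\times\cdots\times Q_k$.

The Schreier graphs of $Q_i$ have bounded degree, so large orbits contain long geodesics. Hence for each $n\ge1$ there are $u_{i,n}\in\rist(U_i)$ and elements
\[g_{i,n}(0)=1,\qquad g_{i,n}(j+1)\in S_i\,g_{i,n}(j)\quad(0\le j<n),\]
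such that the points $g_{i,n}(j)u_{i,n}z_i$, $0\le j\le n$, are distinct. Put $u_n=u_{1,n}\cdots u_{k,n}$. The subgroup $K_n=u_nK_0u_n^{-1}$ fixes the tuple $(u_{i,n}z_i)_i$. For $m\in\{0,\ldots,n\}^k$, the elements
\[\iota_n(m)=g_{1,n}(m_1)\cdots g_{k,n}(m_k)\]
send this tuple to pairwise distinct tuples. So they lie in distinct cosets of $K_n$.

By compactness we may pass to a subnet along which $K_n$ converges to some $K\in\CC(H)$ and each $\iota_n(m)$ is eventually constant, with value $\iota(m)$. For $m\ne m'$ the element $\iota(m')^{-1}\iota(m)$ is eventually outside $K_n$, so it is outside $K$. Since the $Q_i$ commute, increasing $m_i$ by one multiplies $\iota(m)$ on the left by an element of $S_i$. Thus $\iota$ is Lipschitz.
\end{proof}

The next proposition turns a bound on $|Z(G_y^0)|$ into a map. Its proof uses no finite generation of rigid stabilizers.

\begin{prop}\label{p-map}
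Let $G$ be a locally moving group of homeomorphisms of a compact space $X$. Let $Y$ be a faithful compact $G$-space such that $q(y)=Z(G_y^0)$ has at most $d$ points for all $y\in Y$. Then $Y_0=\{y:q(y)\ne\varnothing\}$ is closed and invariant, and $q\colon Y_0\to X^{[d]}$ is an equivariant upper semi-continuous map whose values cover $X$. If $d=1$, it is continuous and surjective.
\end{prop}

\begin{proof}
Equivariance is clear. The set $q(y)$ is $G_y^0$-invariant, so by Lemma \ref{l-Z} it is exactly the set of points whose $G_y^0$-orbit has at most $d$ elements. Thus $x\notin q(y)$ if and only if there are $d+1$ elements of $G_y^0$ that send $x$ to distinct points. This is an open condition on $(y,x)$, so the set $E=\{(y,x):x\in q(y)\}$ is compact. Its projection $Y_0$ to $Y$ is therefore closed. Its projection to $X$ is onto by Corollary \ref{c-compact}. If $d=1$, then $q\colon Y_0\to X$ is a map between compact spaces with closed graph, so it is continuous.
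\end{proof}

\begin{proof}[Proof of Theorem \ref{t-embedding}]
By Lemma \ref{l-mobile} the action on $X$ is mobile, and this is all that we use. Let $G$ act on $Y$ through $\rho$. Suppose that $Z(G_y^0)$ has at least $d+1$ points for some $y$. Take $K\in\CC(G_y^0)$, $Q$ and $\iota$ as in Proposition \ref{p-grid}, with $k=d+1$. By Lemma \ref{l-limits} ii) we have $G_{y'}^0\le K$ for some $y'\in Y$. Then $m\mapsto\iota(m)Q_{y'}^0$ is an injective Lipschitz map from $\N^{d+1}$ to a graph of germs of $Q$, contrary to the hypothesis. So Proposition \ref{p-map} applies.
\end{proof}

\begin{remark}\label{r-locally-finite}
The group of finitary automorphisms of the binary tree $T$ is locally finite, and its action on $\partial T$ is a Rubin action. All its actions have germ dimension $0$. Its non-trivial conjugacy classes are infinite, so it has a faithful minimal proximal action \cite{FTV}. Such an action cannot factor onto $\partial T$. Hence Theorem \ref{t-embedding} fails without the assumption on rigid stabilizers.
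\end{remark}

\subsection{Actions of slow growth}

\begin{prop}\label{p-growth}
Let $G$ be a finitely generated group with a faithful, minimal and mobile Rubin action on a compact space $X$. If $Z(H)$ has at least $k+1$ points, then
\[\vol_{G,G/H}(n)\succeq n^k\vol_{G,X}(n).\]
If $G$ is a branch group and $X=\partial T$, then $\vol_{G,G/H}\succeq(\vol_{G,X})^{k+1}$.
\end{prop}

\begin{proof}
Take distinct points $z_0,\ldots,z_k\in Z(H)$ with pairwise disjoint open neighbourhoods $U_i$, and let $\Omega\subset X^{k+1}$ be the $G$-orbit of $(z_0,\ldots,z_k)$. By Theorem \ref{t-subgroups} some $K\in\CC(H)$ fixes this tuple. So Lemma \ref{l-limits} gives $\vol_{G,G/H}\ge\vol_{G,G/K}\ge\vol_{G,\Omega}$, and it is enough to bound $\vol_{G,\Omega}$ from below. Note that $\Omega$ contains $\prod_i\rist(U_i)z_i$. Write $v=\vol_{G,X}$.

We first claim that there is $c$ such that, for all $n$ and $i$, some $x_i\in\rist(U_i)z_i$ satisfies
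\begin{equation}\label{e-ball}
|B(n+c)x_i|\ge v(n).
\end{equation}
Let $O_i$ be a non-empty open subset of the closure of $\rist(U_i)z_i$. By minimality and compactness there is $c$ with $B(c)O_i=X$ for all $i$. The points satisfying \eqref{e-ball} form an open set that meets $O_i$. This set therefore meets $\rist(U_i)z_i$, as claimed.

For the first statement, fix finitely generated subgroups $Q_i\le\rist(U_i)$ given by mobility at $z_i$, for $1\le i\le k$. Given $n$, choose $x_0$ as in \eqref{e-ball}, and a set $A_0\subset B(n+c)$ of $v(n)$ elements sending $x_0$ to distinct points. For $i\ge1$ choose $x_i\in\rist(U_i)z_i$ whose $Q_i$-orbit has at least $n$ points. There is a set $A_i\subset Q_i$ of $n$ elements, of length at most $n$ in $Q_i$, sending $x_i$ to distinct points. For $a_i\in A_i$, the element $a_0a_1\cdots a_k$ has length $O(n)$ in $G$ and sends $(x_0,\ldots,x_k)\in\Omega$ to
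\[(a_0x_0,\ a_0a_1x_1,\ \ldots,\ a_0a_kx_k).\]
The first coordinate determines $a_0$, and the others then determine $a_1,\ldots,a_k$. So a ball of radius $O(n)$ in $\Omega$ has at least $n^kv(n)$ points.

For a branch group, take the $U_i$ to be cylinders of one level, and let $L$ be the product of the rigid stabilizers of all cylinders of that level. Generate $L$ by a union of finite generating sets of its factors. Since $L$ has finite index, there are a finite set $F\subset G$ and a constant $C$ with $B(n)\subset F\cdot B_L(Cn)$ for all $n\ge1$. Choose every $x_i$ as in \eqref{e-ball}. Then $B_L(C(n+c))x_i$ has at least $v(n)/|F|$ points. They are all reached by elements of $\rist(U_i)$ of length at most $C(n+c)$, because the other factors fix $U_i$ pointwise. Moving the coordinates independently, we find $(v(n)/|F|)^{k+1}$ points in a ball of radius $O(n)$ in $\Omega$.
\end{proof}

The second bound is sharp, since the action on $X^{k+1}$ has growth at most $(\vol_{G,X})^{k+1}$.

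\begin{thm}\label{t-growth-rigidity}
Let $G$ and $X$ be as in Proposition \ref{p-growth}, and let $d\ge1$. Let $Y$ be a faithful compact $G$-space with $\gvol_{G,Y}(n)\not\succeq n^d\vol_{G,X}(n)$. Then there are a closed invariant set $Y_0\subset Y$ and an equivariant upper semi-continuous map $Y_0\to X^{[d]}$ whose values cover $X$. If $d=1$, it is a factor map onto $X$.
\end{thm}

\begin{proof}
By Proposition \ref{p-growth} every set $Z(G_y^0)$ has at most $d$ points, so Proposition \ref{p-map} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-branch}]
By Lemma \ref{l-mobile} the action on $\partial T$ is a mobile Rubin action.

i) Write $\Omega=G/H$. Suppose that $Z(H)$ is empty. By Lemma \ref{l-Z} and compactness, $H$ then contains $\rist(v)'$ for all vertices $v$ of some level. These groups generate a non-trivial normal subgroup of $G$, which contradicts faithfulness. If $Z(H)$ is a single point, then $H$ fixes it and $\Omega$ maps onto its orbit. If $Z(H)$ has at least two points, Proposition \ref{p-growth} gives the bound on growth.

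ii) For a contracting group the function $v=\vol_{G,\partial T}$ is bounded by a polynomial \cite[Proposition 2.13.6]{Nek05}, and the groups $G_\xi/G_\xi^0$ have uniformly bounded order \cite[Proposition 4.1]{Nek10}. So the germ growth of $\rho(G)$ on $\partial T$ is $\preceq v$. If we had $nv(n)\le Cv(Cn)$ for some integer $C\ge2$ and all $n$, then $v(C^{j+1})\ge C^{j-1}v(C^j)$ for all $j$, and $v$ would not be polynomially bounded. Thus $v(n)\not\succeq nv(n)$, and Theorem \ref{t-growth-rigidity} applies with $d=1$ to the action of $G$ on $\partial T$ through $\rho$.
\end{proof}

\end{document}
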